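\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bchi}{\boldsymbol{\chi}}

\title{\boldmath Topological degeneracy of interacting particles in a magnetic field on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ fermions or bosons with Coulomb or short-range repulsion in a uniform magnetic field on a closed surface of genus $g\geq1$. We prove that at filling $p/q$ the low-lying spectrum consists of multiplets of $q^g$ levels, each of width $O(1/N)$. No spectral gap, trial wave function or symmetry of the surface is assumed. If there is a gap above a fixed number of levels, we show that this number is a multiple of $q^g$, that the Wen--Zee shift is bounded, and that the Hall conductance is $p/q$. In that case the states within a multiplet are asymptotically indistinguishable by observables in a disc. The proofs use asymptotic magnetic translations.
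\end{abstract}

\section{Introduction}

In this paper, we derive the topological degeneracy of fractional quantum Hall systems from the many-body Schr\"odinger operator. On a flat torus, Haldane \cite{Haldane} showed that at filling $\nu=p/q$ the multiplicity of every level is divisible by $q$, whatever the translation-invariant interaction. Wen and Niu \cite{WenNiu} argued from the effective gauge theory that this degeneracy does not depend on the symmetry of the torus. They predicted that it survives a weak potential, and that for the Laughlin liquid it becomes $q^g$ in genus $g$. Related arguments start from the existence of fractionally charged anyons \cite{Einarsson,OshikawaSenthil}. The general expectation is that the ground state degeneracy of any incompressible liquid at filling $p/q$ is a multiple of $q^g$. To our knowledge this has remained unproved for $g\geq2$, where the surface has no continuous isometries and Haldane's operators do not exist.

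The rigorous results we know are of two kinds. The first concerns model states and their parent Hamiltonians. Klevtsov and Zvonkine \cite{KZ1,KZ2} showed that there are exactly $q^g$ Laughlin states and computed the Chern character of their bundle over the Jacobian, and Eum \cite{Eum} showed that its physical metric is asymptotically projectively flat. Recent work also treats the Hall conductance of Laughlin states on a cylinder \cite{BSSW} and the gap of the pseudopotential Hamiltonian on the sphere \cite{OpenAI}. The second kind concerns general Hamiltonians. It includes theorems of Lieb--Schultz--Mattis type \cite{LSM,AffleckLieb,Hastings,Koma}, which use an exact translation symmetry (see also \cite{Oshikawa}), and the quantization of the Hall conductance for lattice systems \cite{HM,BBDF}, which assumes a gap.

Our main result needs none of these inputs. Let $E_1\leq E_2\leq\cdots$ be the energy levels of $N$ particles in a field of $M$ flux quanta, in units where the magnetic length and the cyclotron energy are of order one. For a positive integer $D$ put
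\begin{equation}\label{QD}
 \cQ_D=\{\,p/q>0\;:\;\gcd(p,q)=1,\ q^g\mid D\,\}.
\end{equation}
We prove that
\begin{equation}\label{intro}
 \dist\Bigl(\frac NM,\cQ_D\Bigr)\,(E_{D+1}-E_D)\leq\frac{C_D}{N}.
\end{equation}
Thus at filling $p/q$ the levels come in groups of $q^g$, and at irrational filling there is no gap above any fixed number of levels. A gap of order one forces $N=\frac pqM+O(1)$, which is the form of the Wen--Zee shift formula \cite{WenZee}. A potential of strength $\varepsilon$ varying on the scale of the magnetic length adds only $C_D\varepsilon$ to the right-hand side, although its total energy is extensive. When a gap is present we also compute the Hall conductance, and show that the multiplets are not split by local order parameters.

The key idea is taken from \cite[Section 4.3]{Eum}. There, area-preserving flows run for a time $1/N$ serve as asymptotic magnetic translations for the classical plasma of the Laughlin state. We lift these flows to unitary operators and apply them to eigenstates of a general Hamiltonian. Section \ref{review} recalls the torus argument and the idea of \cite{Eum}. In the first part of the paper, Section \ref{translations}, we construct the operators and estimate their energy cost and their commutators. In the second part, Section \ref{degeneracy}, we state and prove the theorems.

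\section{Review of magnetic translations and the torus degeneracy}\label{review}

On $\R^2/\Z^2$ with $M$ flux quanta, the covariant derivatives satisfy $[\nabla_x,\nabla_y]=-2\pi iM$. The operators
\begin{equation}\label{torus}
 u_1=e^{2\pi ix}e^{\nabla_y/M},\qquad u_2=e^{2\pi iy}e^{-\nabla_x/M}
\end{equation}
translate by $1/M$, commute with $\nabla$, and obey $u_1u_2=e^{2\pi i/M}u_2u_1$. Their tensor powers $T_i=u_i^{\otimes N}$ commute with a translation-invariant Hamiltonian and obey $T_1T_2=e^{2\pi iN/M}T_2T_1$. Haldane's degeneracy is then the case $g=1$ of the following standard fact.

\begin{lemma}\label{algebra}
Let $\nu>0$, and let $A_1,\dots,A_g,B_1,\dots,B_g$ be unitaries on a space of finite dimension $D\geq1$. If $A_iA_j=A_jA_i$ and $A_iB_j=e^{2\pi i\nu\delta_{ij}}B_jA_i$ for all $i,j$, then $\nu\in\cQ_D$.
\end{lemma}

\begin{proof}
The operator $B_j$ maps the joint eigenspace of the $A_i$ with eigenvalues $(\lambda_1,\dots,\lambda_g)$ onto the one in which $\lambda_j$ is multiplied by $e^{2\pi i\nu}$. The joint spectrum is finite, so $\nu=p/q$ with $\gcd(p,q)=1$. The group $(\Z/q\Z)^g$ then acts freely on the joint spectrum and preserves multiplicities.
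\end{proof}

On a general surface, a closed one-form still defines an area-preserving vector field. It was shown in \cite{Eum} that the flow of this field for a time $1/N$ changes the law of the Laughlin plasma by $o(1)$ in total variation, while translating the Abel--Jacobi sum by a finite amount. The reason is that the second derivative of the plasma energy along the flow is $o(N^2)$. Area-preserving deformations also appear in Mermin--Wagner arguments for the planar plasma; see \cite{Leble}.

The same counting suggests what happens for a quantum Hamiltonian. The flow strains the system by $1/M$, so the second-order cost is $N/M^2$. The commutator of two flows gives each particle a phase of order $1/M$, and these add up to a phase of order one. Two difficulties remain. The first-order energy change $N/M$ is not small. Also, the phase depends on the positions of the particles, whose distribution we do not know. We remove the first difficulty by averaging over the two directions of the flow, as in \cite{AffleckLieb}. For the second, we use Hamiltonian flows to show that a gap forces the density to be uniform.

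\section{Asymptotic magnetic translations on Riemann surfaces}\label{translations}

\subsection{The Hamiltonian}

Let $\Sigma$ be a closed connected oriented Riemannian surface of genus $g\geq1$ and area one, with area form $\mu$. Let $L$ be a hermitian line bundle with a unitary connection $\nabla$ of curvature $-2\pi iM\mu$. The magnetic length is $\ell=(2\pi M)^{-1/2}$. We fix a compact interval $I\subset(0,\infty)$, and we always assume that $N/M\in I$ and that $M$ is sufficiently large. On the symmetric or the antisymmetric subspace of $L^2(\Sigma,L)^{\otimes N}$, consider
\begin{equation}\label{H}
 H=\sum_{j=1}^N\bigl(\ell^2\nabla_j^*\nabla_j+V(x_j)\bigr)+W(x_1,\dots,x_N).
\end{equation}
The external potential $V\in C^2(\Sigma)$ satisfies $|V|\leq1$ and may depend on $N$ and $M$. Our small parameter is
\begin{equation*}
 \delta=\frac{1+\|V\|_{C^2}}{M}.
\end{equation*}
For a fixed $V$ we have $\delta=O(1/N)$. For a potential of size $\varepsilon$ varying on the scale $\ell$, such as weak disorder, we have $\delta=O(1/N+\varepsilon)$.

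The interaction $W=W_{N,M}$ is symmetric, and continuous away from collisions. We call it \emph{admissible} if the following hold with constants independent of $N$ and $M$.
\begin{enumerate}
\item[(A1)] $W\geq-C_0N$. Moreover, there are $N$ disjoint discs of radius $\ell/C_0$ such that $W\leq C_0N$ whenever each disc contains one particle.
\item[(A2)] For each smooth area-preserving vector field $X$, with flow $\Phi_t$ acting on all particles,
\begin{equation*}
 W\circ\Phi_t+W\circ\Phi_{-t}-2W\leq C_X\,t^2\,(W+2C_0N),\qquad |t|\leq1 .
\end{equation*}
\end{enumerate}
These are pointwise conditions on a classical function. Besides $W=0$, they cover the usual repulsive interactions.

\begin{proposition}\label{examples}
The following interactions are admissible.
\begin{enumerate}
\item[(a)] $W=\sum_{i<j}v(d(x_i,x_j)/\ell)$. Here $d$ is symmetric and comparable to the geodesic distance, with $d^2$ smooth on $\Sigma^2$. The function $v\in C^2(0,\infty)$ is nonnegative, bounded away from zero near $0$, $O(r^{-3})$ at infinity, and
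\[
 r|v'(r)|+r^2|v''(r)|\leq C\bigl(v(r)+(1+r)^{-3}\bigr).
\]
\item[(b)] For $\Sigma$ embedded in $\R^3$ and any fixed $e^2>0$, the Coulomb interaction with a neutralizing background,
\[
 W=\frac{e^2}{2}\iint_{x\neq y}\frac{\ell}{|x-y|}\,d\varsigma(x)\,d\varsigma(y),\qquad \varsigma=\sum_j\delta_{x_j}-N\mu .
\]
\end{enumerate}
\end{proposition}

The proof is given in Appendix \ref{appen}. In (a) one can take for $d$ a chordal distance, or the geodesic distance smoothed away from the diagonal.

From now on $W$ is admissible. We define $H$ by its closed quadratic form on $\{\Psi\in H^1:\int W|\Psi|^2<\infty\}$. It has compact resolvent. Constants $C$ may depend on $\Sigma$, $I$, the constants in (A1) and (A2), and any fixed forms, functions and level indices under discussion. They never depend on $N$, $M$, $(L,\nabla)$ or $V$.

For a smooth closed real one-form $\xi$, let $H_\xi$ be the operator \eqref{H} with $\nabla$ replaced by $\nabla^\xi=\nabla+2\pi i\xi$. This inserts Aharonov--Bohm fluxes. We denote its eigenvalues by $E_1(\xi)\leq E_2(\xi)\leq\cdots$, and put
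\begin{equation*}
 S_n(\xi)=E_1(\xi)+\dots+E_n(\xi),\qquad \Delta_n(\xi)=E_{n+1}(\xi)-E_n(\xi).
\end{equation*}
Let $P_{n,\xi}$ project onto the first $n$ vectors of an orthonormal eigenbasis. We omit $\xi$ when it is zero.

\begin{lemma}\label{apriori}
Uniformly in $\xi$, we have $E_n(\xi)\leq CN$. Every unit vector $\Psi\in\Ran P_{n,\xi}$ satisfies $\|\nabla_j^\xi\Psi\|^2\leq CM$ for each $j$.
\end{lemma}

\begin{proof}
On each disc in (A1), the vector potential in the radial gauge is $O(1/\ell)$. A normalized bump function on the disc therefore has kinetic energy $O(1)$. Take one such function in each of $N-1$ discs and an $n$-dimensional space of them in the last. The symmetrized or antisymmetrized products form a trial space which gives the first claim. The second follows from $W\geq-C_0N$ and permutation symmetry.
\end{proof}

\subsection{Construction of the translations}

For a smooth closed real one-form $b$, define $X_b$ by $\iota_{X_b}\mu=-b$, and let $\Phi^b_t$ be its flow. The flow preserves $\mu$. It also preserves $b$, since $b(X_b)=0$. For two such forms define $k_{a,b}$ by $a\wedge b=k_{a,b}\,\mu$. Then
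\begin{equation}\label{k}
 k_{a,b}=\mu(X_a,X_b)=b(X_a)=-a(X_b),\qquad [X_a,X_b]=X_{dk_{a,b}}.
\end{equation}
We write $\{f,h\}=k_{df,dh}$. Every smooth function $k$ has a finite decomposition
\begin{equation}\label{brackets}
 k=\int_\Sigma k\,d\mu+\sum_m\{f_m,h_m\}.
\end{equation}
Indeed, a two-form of integral zero is exact, and every one-form is a finite sum $\sum f_m\,dh_m$.

Given $\xi$, define the unitary group
\begin{equation*}
 \tau_{sb}=\exp\Bigl(\frac sM\nabla^\xi_{X_b}\Bigr),\qquad \btau_{sb}=\tau_{sb}^{\otimes N}.
\end{equation*}
Thus $(\tau_{sb}f)(x)$ is the parallel transport of $f(\Phi^b_tx)$ back to $x$ along the flow line, where $t=s/M$. In a local gauge write $\nabla^\xi=d-iA$, with $dA=2\pi M\mu$. Then $\tau_{sb}f=e^{-i\vartheta}f\circ\Phi_t^b$, where $\vartheta=\int_0^tA(X_b)\circ\Phi^b_{t'}\,dt'$. Cartan's formula gives $(\Phi_t^b)^*A-A=d\vartheta-2\pi sb$, and hence
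\begin{equation}\label{intertwine}
 \nabla^{\xi+sb}(\tau_{sb}f)=e^{-i\vartheta}\,(\Phi_t^b)^*(\nabla^\xi f).
\end{equation}
So moving the particles by $s/M$ compensates for inserting the flux $sb$.

Call $b$ \emph{integral} if its periods are integers. All exact forms are integral. For such $b$, choose $\chi_b:\Sigma\to U(1)$ with $d\chi_b=2\pi i\,b\,\chi_b$, and let $\bchi_b=\chi_b^{\otimes N}$. Then
\begin{equation}\label{gauge}
 H_{\xi+b}=\bchi_b^{-1}H_\xi\,\bchi_b .
\end{equation}
Taking $\xi=0$, we define the \emph{asymptotic magnetic translations}
\begin{equation*}
 u_b=\chi_b\tau_b,\qquad T_b=u_b^{\otimes N}.
\end{equation*}
For $b=dx,dy$ on the flat torus these are the operators \eqref{torus}. For exact $b$ they are Kostant's prequantum lifts of Hamiltonian flows \cite{Kostant}.

We fix integral forms $c_1,\dots,c_{2g}$ representing a symplectic basis of $H^1(\Sigma;\Z)$. Thus $\int c_i\wedge c_{g+i}=1$ for $i\leq g$, and the pairings between all other pairs of basis forms vanish.

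\subsection{Energy cost}

We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{proposition}\label{cost}
Fix a closed form $b$ and $n\geq1$. For all $\xi$ and $|s|\leq1$,
\begin{multline}\label{costineq}
 \frac12\sum_\pm\Delta_n(\xi\pm sb)\,\bigl\|P_{n,\xi\pm sb}-\btau_{\pm sb}P_{n,\xi}\btau_{\pm sb}^*\bigr\|_2^2\\
 \leq2S_n(\xi)-\sum_\pm S_n(\xi\pm sb)+Cs^2\delta .
\end{multline}
\end{proposition}

\begin{proof}
Let $t=s/M$. By \eqref{intertwine} and area preservation, $\|\nabla^{\xi+sb}\tau_{sb}f\|^2$ is the integral against $\mu$ of $|\nabla^\xi f|^2$, with the norm taken in the metric pushed forward by $\Phi_t^b$. This metric depends smoothly on $t$, so
\begin{equation*}
 \sum_\pm\|\nabla^{\xi\pm sb}\tau_{\pm sb}f\|^2\leq(2+Ct^2)\|\nabla^\xi f\|^2 .
\end{equation*}
Conjugation by $\btau_{sb}$ replaces $V$ and $W$ by their compositions with $\Phi^b_{-t}$. Taylor's formula for $V$ and (A2) for $W$ show that $\btau_{\pm sb}$ preserve the form domain, and that
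\begin{equation*}
 \sum_\pm\btau_{\pm sb}^*H_{\xi\pm sb}\btau_{\pm sb}\leq2H_\xi+Ct^2\bigl(H_\xi+CN+N\|V\|_{C^2}\bigr).
\end{equation*}
Take the trace against $P_{n,\xi}$. By Lemma \ref{apriori},
\begin{equation}\label{sumtrace}
 \sum_\pm\tr\bigl(H_{\xi\pm sb}\,\btau_{\pm sb}P_{n,\xi}\btau_{\pm sb}^*\bigr)\leq2S_n(\xi)+Cs^2\delta .
\end{equation}

Now let $P=P_{n,\xi'}$, and let $P'$ be any projection of rank $n$ with range in the form domain. The operator $H_{\xi'}-E_n(\xi')$ is nonpositive on $\Ran P$ and at least $\Delta_n(\xi')$ on its complement. Therefore
\begin{align*}
 \tr(H_{\xi'}P')-S_n(\xi')&=\tr\bigl(H_{\xi'}-E_n(\xi')\bigr)(P'-P)\\
 &\geq\Delta_n(\xi')\tr\bigl((1-P)P'\bigr)=\tfrac12\Delta_n(\xi')\|P-P'\|_2^2 .
\end{align*}
Applying this to both terms in \eqref{sumtrace} proves the claim.
\end{proof}

\begin{corollary}\label{invariance}
For each integral form $b$, we have $\Delta_n\|[T_b,P_n]\|_2^2\leq C\delta$. Moreover, $|E_n(\xi)-E_n|\leq C\delta$ uniformly in $\xi$.
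\end{corollary}

\begin{proof}
The first statement is \eqref{costineq} with $\xi=0$ and $s=1$, combined with \eqref{gauge}.

For the second, note that $s\mapsto S_n(\xi+sc_i)$ is continuous and $1$-periodic. Apply \eqref{costineq} at a minimum point of this function and discard the left-hand side. It follows that its oscillation is at most $C\delta$. Every closed form is $\sum s_ic_i$ plus an exact form, so $|S_n(\xi)-S_n|\leq C\delta$. Finally, $E_n=S_n-S_{n-1}$.
\end{proof}

\subsection{Commutation relations}

For a smooth real function $k$, let
\begin{equation*}
 Z_k=\exp\Bigl(\frac{2\pi i}{M}\sum_jk(x_j)\Bigr).
\end{equation*}
We have $Z_kZ_{k'}=Z_{k+k'}$ and $\|Z_k-Z_{k'}\|\leq C\|k-k'\|_\infty$. Since $T_bZ_kT_b^*=Z_{k\circ\Phi^b_{1/M}}$, this gives
\begin{equation}\label{central}
 \|[T_b,Z_k]\|\leq C/M .
\end{equation}

\begin{lemma}\label{commutator}
For integral forms $a,b$,
\begin{equation*}
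 \bigl\|(T_aT_b-Z_{k_{a,b}}T_bT_a)P_n\bigr\|\leq CM^{-1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $k=k_{a,b}$ and $t=1/M$. The value $(\tau_a\tau_bf)(x)$ is obtained by parallel transport from $y=\Phi_t^b\Phi_t^ax$, and $(\tau_b\tau_af)(x)$ by parallel transport from $y'=\Phi_t^a\Phi_t^bx$. These points are at distance $O(t^2)$. Join them by the short geodesic $y_r$, $0\leq r\leq1$. The resulting loop encloses the signed area $t^2k(x)+O(t^3)$. Computing its holonomy, we get
\begin{equation*}
 \bigl|(\tau_a\tau_bf)(x)-e^{-2\pi itk(x)}(\tau_b\tau_af)(x)\bigr|\leq Ct^2\Bigl(|f|(y')+\int_0^1|\nabla f|(y_r)\,dr\Bigr).
\end{equation*}
The maps $x\mapsto y_r$ are $C^1$-close to the identity. Hence the right-hand side has $L^2$ norm at most $Ct^2(\|f\|+\|\nabla f\|)$. By \eqref{k},
\begin{equation*}
 u_au_b=\chi_a\chi_b\,e^{2\pi itk+O(t^2)}\,\tau_a\tau_b,\qquad u_bu_a=\chi_a\chi_b\,e^{-2\pi itk+O(t^2)}\,\tau_b\tau_a .
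\end{equation*}
So the unitaries $w=u_au_b$ and $w'=e^{2\pi itk}u_bu_a$ satisfy $\|(w-w')f\|\leq CM^{-2}(\|f\|+\|\nabla f\|)$. For a unit vector $\Psi\in\Ran P_n$, a telescoping sum and Lemma \ref{apriori} give
\begin{equation*}
 \|(w^{\otimes N}-w'^{\otimes N})\Psi\|\leq\sum_j\|(w-w')_j\Psi\|\leq CNM^{-2}M^{1/2}. \qedhere
\end{equation*}
\end{proof}

\section{Topological degeneracy and Hall conductance}\label{degeneracy}

\paragraph{Setting and the main results}

Fix $D\geq1$, and write $P=P_D$ and $\Delta=E_{D+1}-E_D$. The set $\cQ_D$ of \eqref{QD} contains the positive integers and is contained in $D^{-1}\Z$.

\begin{theorem}\label{thm}
For every admissible interaction there are constants $C$ and $M_0$ such that, whenever $M\geq M_0$ and $N/M\in I$,
\begin{equation}\label{main}
 \dist\Bigl(\frac NM,\cQ_D\Bigr)\,(E_{D+1}-E_D)\leq C\delta .
\end{equation}
\end{theorem}

In particular, suppose that $V$ is fixed and $N/M\to p/q$ in lowest terms. Summing \eqref{main} over consecutive values of $D$ not divisible by $q^g$ gives
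\begin{equation*}
 E_{nq^g}-E_{(n-1)q^g+1}\leq\frac{C_n}{N},\qquad n=1,2,\dots,
\end{equation*}
for large $N$, with $C_n$ now also depending on $V$. If $N/M$ tends to an irrational number, then $E_n-E_1\leq C_n/N$ for every $n$. If $\Delta$ stays bounded below, then $N=\nu M+O(1)$ with $\nu\in\cQ_D$.

The order of the right-hand side of \eqref{main} is optimal for $g\geq2$. Take free fermions with $D=1$ and $N=M+1-g$, so that the lowest Landau level is exactly filled. Then $\Delta$ is bounded below and $\dist(N/M,\cQ_1)=(g-1)/M$.

The next theorem concerns the flux torus $\mathbb T=\{\sum s_ic_i:s\in\R^{2g}/\Z^{2g}\}$, a real model of the Jacobian. If $\Delta_D(\xi)>0$ for all $\xi$, the spaces $\Ran P_{D,\xi}$, glued by \eqref{gauge}, form a vector bundle $\mathcal V$ of rank $D$ over $\mathbb T$. Let $\omega_{\mathrm{flux}}$ be the constant two-form with $\omega_{\mathrm{flux}}(a,b)=\int_\Sigma a\wedge b$.

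\begin{theorem}\label{thmHall}
There are $C_1$ and $M_0$ such that the following holds if $M\geq M_0$ and $\Delta\geq C_1\delta$. The gap satisfies $\Delta_D(\xi)\geq\Delta/2$ for every flux $\xi$, and
\begin{equation*}
 c_1(\mathcal V)=-D\nu\,[\omega_{\mathrm{flux}}],
\end{equation*}
where $\nu$ is the point of $\cQ_D$ nearest to $N/M$.
\end{theorem}

Thus the Hall conductance in the sense of Niu, Thouless and Wu \cite{NTW} is exactly $\nu$. The gap at nonzero flux, which is an assumption in their argument, is here part of the conclusion.

Finally, let $K\subset\Sigma$ be a closed embedded disc, of any area less than one. The Fock space over $\Sigma$ is the tensor product of those over $K$ and $\Sigma\setminus K$. An \emph{observable in $K$} is an operator $O=O_K\otimes1$, where $O_K$ is bounded and self-adjoint and conserves the particle number. It may involve all the particles in $K$.

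\begin{theorem}\label{thmlocal}
Let $1\leq j<D$, and suppose that $I\cap\cQ_j=\emptyset$. There are $C$ and $M_0$, depending also on $K$, such that the following holds if $M\geq M_0$ and $\Delta>0$. For every observable $O$ in $K$, the eigenvalues $\lambda_1\leq\dots\leq\lambda_D$ of $POP$ on $\Ran P$ satisfy
\begin{equation*}
 \lambda_{j+1}-\lambda_j\leq C(\delta/\Delta)^{1/2}\,\|O\| .
\end{equation*}
\end{theorem}

If $I$ is a small neighbourhood of $p/q$, this applies to every $j$ not divisible by $q^g$. In the case of minimal degeneracy $D=q^g$, it says that $POP$ is a multiple of $P$ up to $O((\delta/\Delta)^{1/2})\|O\|$. This is the local indistinguishability condition for topological order \cite{BHM}, with a power-law error when $V$ is fixed and $\Delta$ is bounded below.

There are two steps in the proofs. We first show that, when $\delta/\Delta\to0$, the translations converge on $\Ran P$ to a representation of the algebra in Lemma \ref{algebra}. This gives the divisibility by $q^g$. We then use the infinitesimal translations to put a connection on $\mathcal V$. Its Chern number gives the Hall conductance and the sharp form of \eqref{main}.

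\paragraph{Convergence to the Heisenberg algebra}

Consider a sequence of systems with
\begin{equation}\label{sequence}
 M\to\infty,\qquad N/M\to\nu,\qquad \delta/\Delta\to0 .
\end{equation}
For each system choose an isometry $R$ from $\mathbb C^D$ onto $\Ran P$. Fix a free ultrafilter on the index set. Call a bounded sequence of operators $A$ \emph{compatible} if $\|[A,P]\|\to0$, and define $\overline A=\lim R^*AR$ along the ultrafilter. The compatible sequences form a $*$-algebra, and $A\mapsto\overline A$ is a unital $*$-homomorphism to the $D\times D$ matrices. By Corollary \ref{invariance}, $T_b$ is compatible for every integral $b$, so $\overline T_b$ is unitary.

\begin{proposition}\label{Heisenberg}
Under \eqref{sequence}, all integral forms $a,b$ satisfy
\begin{equation*}
 \overline T_a\overline T_b=\exp\Bigl(2\pi i\nu\int_\Sigma a\wedge b\Bigr)\,\overline T_b\overline T_a .
\end{equation*}
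\end{proposition}

\begin{proof}
By Lemma \ref{commutator} and the compatibility of $T_a$ and $T_b$,
\begin{equation*}
 \bigl\|(Z_{k_{a,b}}-T_aT_bT_a^*T_b^*)P\bigr\|\to0 .
\end{equation*}
In particular $\|(1-P)Z_{k_{a,b}}P\|\to0$. For any unitary $Z$ we have $\|[Z,P]\|_2^2=2\|(1-P)ZP\|_2^2$. Hence $Z_{k_{a,b}}$ is compatible, and
\begin{equation}\label{limitcomm}
 \overline Z_{k_{a,b}}=\overline T_a\overline T_b\overline T_a^{-1}\overline T_b^{-1}.
\end{equation}
By \eqref{central}, this matrix commutes with every $\overline T_c$.

Now take $a=s\,df$ and $b=dh$, with $s\in\R$. The matrices $\overline Z_{s\{f,h\}}$ form a unitary group which is Lipschitz in $s$. They are therefore of the form $e^{is\Lambda}$, with $\Lambda$ hermitian and commuting with every $\overline T_c$. Restrict \eqref{limitcomm} to an eigenspace of $\Lambda$, of eigenvalue $\lambda$ and dimension $m$, and take determinants. We get $e^{is\lambda m}=1$ for all real $s$, so $\lambda=0$. Thus $\overline Z_{\{f,h\}}=1$ for all $f,h$.

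By \eqref{brackets}, every $Z_k$ is compatible and $\overline Z_k=\exp(2\pi i\nu\int k\,d\mu)$. Substituting this into \eqref{limitcomm} finishes the proof.
\end{proof}

Determinants of commutators of loop operators are used in a similar way in \cite{BBDF}. The feature special to our setting is that exact forms may be multiplied by any real number. This is what forces the density to be uniform.

\paragraph{The Chern number}

\begin{proposition}\label{Chern}
There is $C_1$ such that, if $\Delta\geq C_1\delta$, then $\Delta_D(\xi)\geq\Delta/2$ for all $\xi$. In this case the Chern number $m_{ij}\in\Z$ of $\mathcal V$ on the two-torus spanned by $c_i$ and $c_j$ satisfies
\begin{equation*}
 \Bigl|\,m_{ij}+D\,\frac NM\int_\Sigma c_i\wedge c_j\Bigr|\leq C\,\frac\delta\Delta .
\end{equation*}
\end{proposition}

\begin{proof}
The first statement follows from Corollary \ref{invariance}. On each finite-dimensional affine space of closed forms, the quadratic form of $H_\xi$ is polynomial in $\xi$ with a fixed domain. Analytic perturbation theory \cite[Chapter VII, \S4]{Kato} shows that $S_D(\xi)$ is smooth, and that $P_\xi:=P_{D,\xi}$ has local orthonormal frames $\Psi_1(\xi),\dots,\Psi_D(\xi)$ which are smooth with values in $H^1$.

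Write $\partial_b$ for the derivative in $\xi$ in the direction $b$, and put
\begin{equation*}
 Y_b=\frac1M\sum_j(\nabla^\xi_{X_b})_j,\qquad \cD_b=\partial_b-Y_b,\qquad \cD_bP_\xi=\partial_bP_\xi-[Y_b,P_\xi].
\end{equation*}
Since $\Ran P_\xi\subset H^1$, the last operator is bounded and of finite rank. It is the derivative at $s=0$ of $P_{\xi+sb}-\btau_{sb}P_\xi\btau_{sb}^*$. Dividing \eqref{costineq} by $s^2$ and letting $s\to0$, we obtain
\begin{equation}\label{Fisher}
 \tfrac12\Delta\,\|\cD_bP_\xi\|_2^2\leq C\delta-\partial_b^2S_D(\xi).
\end{equation}
The last term vanishes if $b$ is exact. If $b=c_i$, its integral over a period in the direction $c_i$ vanishes.

The operator $Y_b$ is antisymmetric and gauge covariant. Hence $P_\xi\cD$ is a unitary connection, and it descends to $\mathcal V$. Let $F$ be its curvature. The trace of its connection form is $\mathcal A_b=\sum_n\langle\Psi_n,\cD_b\Psi_n\rangle$, and $\tr F(a,b)=\partial_a\mathcal A_b-\partial_b\mathcal A_a$. For a smooth function $k$ set
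\begin{equation*}
 G_k=2\pi\sum_jk(x_j)-iY_{dk}.
\end{equation*}
This is linear in $k$, and $G_1=2\pi N$. With $k=k_{a,b}$, the identities \eqref{k} give
\begin{equation*}
 \partial_bY_a=-\partial_aY_b=\frac{2\pi i}M\sum_jk(x_j),\qquad [Y_a,Y_b]=-\frac{2\pi i}M\sum_jk(x_j)+\frac1MY_{dk}.
\end{equation*}
The second identity holds on smooth sections, and by density as an identity of quadratic forms on $H^1$. Thus $[\cD_a,\cD_b]=iG_k/M$, and
\begin{equation*}
 \tr F(a,b)=\frac iM\tr(P_\xi G_k)+\sum_n\Bigl(\langle\cD_a\Psi_n,\cD_b\Psi_n\rangle-\langle\cD_b\Psi_n,\cD_a\Psi_n\rangle\Bigr).
\end{equation*}
In the sum, the components in $\Ran P_\xi$ contribute the trace of a commutator of $D\times D$ matrices, which is zero. The other components satisfy $2\sum_n\|(1-P_\xi)\cD_b\Psi_n\|^2=\|\cD_bP_\xi\|_2^2$. We conclude that
\begin{equation}\label{curv}
 \Bigl|\tr F(a,b)-\frac iM\tr(P_\xi G_{k_{a,b}})\Bigr|\leq\|\cD_aP_\xi\|_2\,\|\cD_bP_\xi\|_2 .
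\end{equation}

First take $a=df$ and $b=dh$. On the plane $\xi+s_1df+s_2dh$ we may use the frame
\[
 \exp\Bigl(-2\pi i\sum_j(s_1f+s_2h)(x_j)\Bigr)\Psi_n(\xi).
\]
In this frame $\mathcal A_a=-i\tr(P_\xi G_f)$ and $\mathcal A_b=-i\tr(P_\xi G_h)$ are constant, by gauge covariance. So $\tr F(df,dh)=0$. Now \eqref{Fisher} and \eqref{curv} give $M^{-1}|\tr(P_\xi G_{\{f,h\}})|\leq C\delta/\Delta$. By \eqref{brackets}, for every fixed $k$ and uniformly in $\xi$,
\begin{equation}\label{density}
 \frac1M\tr(P_\xi G_k)=2\pi D\,\frac NM\int_\Sigma k\,d\mu+O(\delta/\Delta).
\end{equation}

Next take $a=c_i$ and $b=c_j$, and integrate \eqref{curv} over their two-torus. By \eqref{Fisher} and the Cauchy--Schwarz inequality, the right-hand side integrates to $O(\delta/\Delta)$. Since $m_{ij}=\frac i{2\pi}\int\tr F(c_i,c_j)$, the claim follows from \eqref{density}.
\end{proof}

\paragraph{Proof of the main results}

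\begin{proof}[Proof of Theorems \ref{thm} and \ref{thmHall}]
We claim that there are $C_1$ and $M_0$ such that $M\geq M_0$ and $\Delta\geq C_1\delta$ imply
\begin{equation}\label{rough}
 \dist(N/M,\cQ_D)<\frac1{3D}.
\end{equation}
If not, there is a sequence satisfying \eqref{sequence} with $\nu\in I\setminus\cQ_D$. By Proposition \ref{Heisenberg}, the matrices $A_i=\overline T_{c_i}$ and $B_i=\overline T_{c_{g+i}}$ satisfy the relations of Lemma \ref{algebra}. That lemma gives $\nu\in\cQ_D$, a contradiction.

Increase $C_1$ so that Proposition \ref{Chern} applies with an error of at most $1/3$. Suppose $\Delta\geq C_1\delta$, and let $\nu\in\cQ_D$ be nearest to $N/M$. By \eqref{rough}, the integers $m_{ij}$ and $-D\nu\int c_i\wedge c_j$ differ by less than $2/3$, so they are equal. This proves Theorem \ref{thmHall}. Proposition \ref{Chern} for the pair $c_1,c_{g+1}$ now gives $|N/M-\nu|\leq C\delta/\Delta$, which is \eqref{main}.

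If instead $\Delta<C_1\delta$, then \eqref{main} holds because the distance is at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlocal}]
On a slightly larger disc than $K$ we can write $\chi_{c_i}=e^{2\pi if_i}$. Multiply $\chi_{c_i}$ by $e^{-2\pi i\zeta f_i}$, where $\zeta$ is a cutoff equal to one near $K$. This changes $c_i$ by an exact form, and arranges that $c_i=0$ and $\chi_{c_i}=1$ near $K$. Then $u_{c_i}$ is the identity on sections supported in $K$, so $T_{c_i}$ commutes with $O$. For $\|O\|\leq1$, Corollary \ref{invariance} gives
\begin{equation}\label{Ocomm}
 \bigl\|[POP,PT_{c_i}P]\bigr\|_2\leq2\,\|[T_{c_i},P]\|_2\leq C(\delta/\Delta)^{1/2}.
\end{equation}

Suppose that the theorem fails. Then there is a sequence with $M\to\infty$, $N/M\to\nu\in I$ and $\|O\|\leq1$, along which $(\lambda_{j+1}-\lambda_j)(\Delta/\delta)^{1/2}\to\infty$. Since $\lambda_{j+1}-\lambda_j\leq2$, this sequence satisfies \eqref{sequence}. Let $P'\leq P$ be the spectral projection of $POP$ for $\lambda_1,\dots,\lambda_j$. Comparing matrix entries in an eigenbasis and using \eqref{Ocomm}, we find
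\begin{equation*}
 \bigl\|[P',PT_{c_i}P]\bigr\|_2\leq\frac{\|[POP,PT_{c_i}P]\|_2}{\lambda_{j+1}-\lambda_j}\longrightarrow0 .
\end{equation*}
Thus $\overline{P'}$ is a projection of rank $j$ which commutes with every $\overline T_{c_i}$. Proposition \ref{Heisenberg} and Lemma \ref{algebra}, applied on its range, give $\nu\in\cQ_j$. This contradicts $I\cap\cQ_j=\emptyset$.
\end{proof}

\section{Conclusion}

We have extended Haldane's torus degeneracy to every closed surface of positive genus, with an error of order $1/N$. The result holds for the Coulomb Hamiltonian with all Landau levels retained, and it does not require knowing which phase the system is in. For a gapped phase it gives the divisibility of the degeneracy by $q^g$, a bounded shift and the Hall conductance. It also gives topological order when the degeneracy is minimal.

Some questions are not answered here. We do not prove that any particular interaction produces a gap. The constants obtained by compactness are not explicit in $D$, and we do not treat Hamiltonians projected to a single Landau level. Finally, in a gapped phase the splitting is expected to be exponentially small, even with weak disorder \cite{WenNiu}, while our bound is $O(1/N+\varepsilon)$. It would be interesting to combine the present operators with quasi-adiabatic continuation \cite{Hastings} to reach that precision.

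\appendix
\section{Admissible interactions}\label{appen}

We prove Proposition \ref{examples}. The constant $C_0$ may always be increased. We use the following result of \cite{GL}: for large $N$, the surface has a partition into $N$ cells of area $1/N$, each containing a disc of radius $cN^{-1/2}$ and having diameter at most $CN^{-1/2}$. For (A1) we take small concentric discs inside these inner discs. Their mutual distances are then at least a constant times $\ell$.

\paragraph{Short-range interactions}

We have $W\geq0$. The upper bound in (A1) holds because $(1+r)^{-3}$ is summable over a uniformly separated set in two dimensions.

For (A2), put $r(t)=d(\Phi_tx,\Phi_ty)/\ell$. The smooth function $d(\Phi_tx,\Phi_ty)^2$ vanishes to second order on the diagonal for every $t$, and so do its $t$-derivatives. It follows that $|r'|+|r''|\leq C_Xr$. Set $\tilde v=v+(1+r)^{-3}$. The assumption on $v$ gives
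\begin{equation*}
 \Bigl|\frac d{dt}\tilde v(r(t))\Bigr|+\Bigl|\frac{d^2}{dt^2}v(r(t))\Bigr|\leq C_X\,\tilde v(r(t)).
\end{equation*}
By Gr\"onwall's inequality,
\begin{equation}\label{pair}
 |v(r(t))+v(r(-t))-2v(r(0))|\leq C_Xt^2\,\tilde v(r(0)),\qquad|t|\leq1 .
\end{equation}
Choose $r_0$ such that $v\geq c>0$ on $(0,r_0]$. Partition $\Sigma$ into cells $S$ of $d$-diameter at most $r_0\ell$ and area comparable to $\ell^2$, and let $n_S$ be the number of particles in $S$. Summability and $2n_Sn_{S'}\leq n_S^2+n_{S'}^2$ give
\begin{equation*}
 \sum_{i<j}\bigl(1+d(x_i,x_j)/\ell\bigr)^{-3}\leq C\sum_Sn_S^2\leq C(W+N).
\end{equation*}
Summing \eqref{pair} over pairs now proves (A2).

\paragraph{The Coulomb interaction}

We may take $e^2=1$. Write $1/r=v_0(r)+\kappa(r)$, where $v_0=e^{-r}/r$ and $\kappa=(1-e^{-r})/r$. Then
\begin{equation*}
 W=W_0+\sum_jV_0(x_j)+\tfrac12\mathcal E(\varsigma)+C_{N,M}.
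\end{equation*}
Here $W_0$ is the interaction of type (a) with potential $v_0$ and the chordal distance, the constant $C_{N,M}$ is $O(N)$, and
\begin{equation*}
 V_0(x)=-N\int v_0\Bigl(\frac{|x-y|}\ell\Bigr)d\mu(y),\qquad \mathcal E(\varsigma)=\iint\kappa\Bigl(\frac{|x-y|}\ell\Bigr)d\varsigma(x)\,d\varsigma(y).
\end{equation*}
We have $|V_0|\leq CN\ell^2\leq C$. The Fourier transform of $\kappa$ in $\R^3$ is $4\pi|k|^{-2}(1+|k|^2)^{-1}$, so $\mathcal E\geq0$. Hence $W\geq-CN$ and $W_0+\frac12\mathcal E\leq W+CN$.

If each cell of the equal-area partition contains one particle, then $\varsigma$ is a sum of $N$ neutral pieces of diameter $O(\ell)$. Since $0\leq\kappa\leq1$ and the second derivatives of $\kappa$ are $O(r^{-3})$ at infinity, two pieces at distance $r\ell$ contribute $O((1+r)^{-3})$ to $\mathcal E$. So $\mathcal E\leq CN$, and (A1) follows.

We check (A2) term by term. The term $W_0$ was treated above. Since $\Phi_t$ preserves $\mu$, we have $V_0(\Phi_tx)=-N\int v_0(|\Phi_tx-\Phi_ty|/\ell)\,d\mu(y)$. By \eqref{pair}, the second difference of $V_0$ is $O(t^2)$. For the same reason, moving the particles replaces $\varsigma$ by its pushforward $\varsigma_t$. It remains to prove
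\begin{equation}\label{Thomson}
 \mathcal E(\varsigma_t)+\mathcal E(\varsigma_{-t})\leq(2+C_Xt^2)\,\mathcal E(\varsigma).
\end{equation}
This is a transport estimate of the kind used in \cite{LS}, and we derive it from Thomson's variational principle.

Extend $X$ to a smooth compactly supported field on $\R^3$, and rescale space by $1/\ell$. In the new coordinates $D\Phi_t$, $D^2\Phi_t$, $(\det D\Phi_t)^{-1}$ and their first two $t$-derivatives are bounded, uniformly for $\ell\leq1$ and $|t|\leq1$. Let $J\varphi=(\nabla\varphi,\nabla^2\varphi)$ and $\psi=\kappa*\varsigma/4\pi$. Then $(-\Delta+\Delta^2)\psi=\varsigma$, where $\Delta$ is here the Laplacian of $\R^3$. Consequently
\begin{equation*}
 \int\varphi\,d\varsigma=\langle J\psi,J\varphi\rangle_{L^2},\qquad \frac{\mathcal E(\varsigma)}{4\pi}=\|J\psi\|^2=\sup_{\varphi\in C_c^\infty}\frac{(\int\varphi\,d\varsigma)^2}{\|J\varphi\|^2}.
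\end{equation*}
By the chain rule, $J(\varphi\circ\Phi_t)=B_t\,(J\varphi)\circ\Phi_t$. The matrix $B_t(x)$ is polynomial in $D\Phi_t$ and $D^2\Phi_t$, and $B_0=1$. The Cauchy--Schwarz inequality and a change of variables give
\begin{equation*}
 \Bigl(\int\varphi\,d\varsigma_t\Bigr)^2\leq\|J\varphi\|^2\int\langle J\psi,Q_tJ\psi\rangle\,dx,\qquad Q_t=\frac{B_tB_t^*}{\det D\Phi_t}.
\end{equation*}
Thus $\mathcal E(\varsigma_t)\leq4\pi\int\langle J\psi,Q_tJ\psi\rangle$. Taylor's formula gives $Q_t+Q_{-t}\leq2+C_Xt^2$, which proves \eqref{Thomson}. \qed

\end{document}
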